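\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{defn*}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\mathrm{rank}}

\title[Equidistribution for nilsequences along spheres]{Equidistribution for nilsequences along spheres over finite fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
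We give a short proof of Sun's quantitative equidistribution theorem for polynomial sequences in a nilmanifold, averaged along a sphere or a more general quadric modulo a prime $p$. Up to an error $O(1/p)$, the uniform measure on the quadric is the image of the uniform measure on a vector space under an explicit polynomial map. Substituting this map into the sequence reduces the problem to the theorem of Green and Tao for cubes.

The argument also removes the assumption that the sequence is rational, and lowers the dimension needed for sequences of degree $s$ from $s+13$ to $3$. The latter bound is optimal, which answers a question of Sun.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher order Fourier analysis on spheres}
Counting the copies of a spherical configuration in a dense subset of $\F_p^d$ leads to averages over the zeros of quadratic polynomials. Lyall, Magyar and Parshall \cite{LMP} treated configurations of $k+2$ points spanning $k$ dimensions. Sun \cite{SunA,SunB,SunC,SunD} then built a higher order Fourier analysis for such averages and used it to prove the geometric Ramsey conjecture over finite fields. That series starts from an equidistribution theorem for nilsequences along spheres, and our aim is to give a short proof of this theorem.

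\subsection{Equidistribution along spheres}
We use the following notion from \cite{SunA}. The terminology for nilmanifolds is recalled in Section \ref{s:nil}.

\begin{defn*}[Equidistribution]
Let $G/\Gamma$ be a nilmanifold, $g\colon\Z^d\to G$ a map and $B\subseteq\Z^d$ a finite non-empty set. The sequence $(g(n)\Gamma)_{n\in B}$ is \emph{$\delta$-equidistributed} if
\[
\Bigl|\E_{n\in B}F(g(n)\Gamma)-\int_{G/\Gamma}F\Bigr|\leq\delta\|F\|_{\Lip}
\]
for every Lipschitz function $F\colon G/\Gamma\to\C$. For an infinite set $\Omega\subseteq\Z^d$, the left side is replaced by its limit superior along $B=\Omega\cap\{0,\dots,N-1\}^d$ as $N\to\infty$.
\end{defn*}

Leibman \cite{Lei} showed that horizontal characters are the only obstructions to the equidistribution of a polynomial sequence on $\Z^d$. Green and Tao \cite{GT,GTe} made this quantitative for averages over cubes. For spheres we prove the following.

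\begin{thm}[Equidistribution along spheres]\label{t:sphere}
Let $0<\delta<1/2$, $C\geq1$, $s\in\N$, $d\geq3$ and $r\in\Z$, and let $p\geq24C(s+1)/\delta$ be a prime. Put $\Omega=\{n\in\Z^d\colon n\cdot n\equiv r\bmod p\}$. Suppose that $G/\Gamma$ is a filtered nilmanifold of degree at most $s$ and complexity at most $C$, and that $g\in\poly(\Z^d\to G_\N)$. If $(g(n)\Gamma)_{n\in\Omega}$ is not $\delta$-equidistributed, then $\eta\circ g\bmod\Z$ is constant on $\Omega$ for some horizontal character $\eta$ with $0<\|\eta\|\ll_{C,d,s}\delta^{-O_{C,d,s}(1)}$.
\end{thm}

For rational $g$ and $d\geq s+13$, this is \cite[Theorem 1.1]{SunA}.\footnote{The dependence of $\|\eta\|$ on $C$ is left implicit there; compare \cite[Theorems 5.1 and 10.3]{SunA}.} Sun deduces it from a version for quadrics in affine subspaces \cite[Theorem 5.1]{SunA}, which we also prove, as Theorem \ref{t:main}. Theorem \ref{t:sphere} fails for $d\leq2$ (Proposition \ref{p:sharp}), so the answer to \cite[Question 12.1]{SunA}, which asks for the optimal lower bound on $d$, is $3$.

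The proof in \cite{SunA} reruns the induction of Green and Tao on the sphere. This produces difference equations that hold only on subvarieties. Solving them takes a Nullstellensatz for quadrics, an anti-derivative property and an expansion in powers of $p$, developed in \cite[Sections 6 and 7]{SunA}. A recent Euclidean analogue by Magyar and Sun \cite[Appendix B]{MS} follows a similar outline. We know of no other proof.

Here we parametrize the sphere by a polynomial map $\Phi$ and apply the theorem for cubes, once, to the sequence $g(\Phi(t)+pw)$. No induction or difference equation appears. Apart from elementary facts about quadratic forms, we quote only two results, both from \cite{GT,GTe} and both stated in Section \ref{s:nil}. Nothing from \cite{SunA} is assumed.

The ingredients have precedents. Matthiesen \cite{Mat12,Mat14} studied the composition of a nilsequence with an integer polynomial by means of the Green--Tao theorem; see also \cite[Section 4]{FT}. Sun uses the substitution $\Phi(t)+pw$ with \emph{affine} $\Phi$ to change coordinates \cite[Section 8.1]{SunA}, and reaches degenerate points by deforming them in \cite[Appendix D]{SunA}, in the same spirit as our Lemma \ref{l:extend}. Our $\Phi$ is the classical stereographic parametrization with its denominator cleared by a blow-up; such constructions on hypersurfaces $xy=Q(z)$ are studied in \cite{KZ}. Our contribution is the observation that a nonlinear $\Phi$ accounts for the whole passage from cubes to spheres.

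\subsection{Organization of the paper}
Sections \ref{s:nil} and \ref{s:quad} contain background on nilmanifolds and quadratic forms. The general theorem is stated in Section \ref{s:main}. Section \ref{s:proof} proves it for rank at least $4$, which already contains Sun's theorem. Section \ref{s:three} treats rank $3$ and shows that the dimension bound is optimal. Two questions are raised in Section \ref{s:open}.

\subsection{Definitions and notations}
\begin{itemize}
\item We write $\N=\{0,1,\dots\}$, $[N]=\{0,\dots,N-1\}$, and $\E$ for the average over a finite set. For $i\in\N^k$ we put $|i|=i_1+\dots+i_k$ and $\binom ni=\prod_j\binom{n_j}{i_j}$. Implied constants depend only on their subscripts.
\item The reduction map $\Z^k\to\F_p^k$ is denoted by $\iota$, and $\tau(\xi)$ is the point of $[p]^k$ that reduces to $\xi$.
\item A \emph{lift} of a polynomial map $\Phi\colon\F_p^k\to\F_p^d$ of degree at most $D$ is a polynomial map $\tilde\Phi\colon\Z^k\to\Z^d$ of degree at most $D$ whose coefficients are integers reducing to those of $\Phi$. Thus $\iota\circ\tilde\Phi=\Phi\circ\iota$, and $\tilde\Phi(0)$ may be chosen freely in $\iota^{-1}(\Phi(0))$.
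\end{itemize}

\section{Background material for nilmanifolds}\label{s:nil}

\subsection{Filtrations and polynomial sequences}
Let $G$ be a connected, simply connected nilpotent Lie group of dimension $m\geq1$, and let $\Gamma$ be a discrete cocompact subgroup. A \emph{filtration} $G_\N$ is a chain $G=G_0\supseteq G_1\supseteq\cdots$ of closed connected subgroups with $[G_i,G_j]\subseteq G_{i+j}$. It has \emph{degree} at most $s$ if $G_{s+1}$ is trivial; in \cite{SunA} the nilmanifold $G/\Gamma$ is then also called $s$-step. A map $g\colon\Z^k\to G$ belongs to $\poly(\Z^k\to G_\N)$ if $\Delta_{h_1}\cdots\Delta_{h_i}g$ takes values in $G_i$ for all $i$ and all $h_1,\dots,h_i$, where $\Delta_hg(n)=g(n+h)g(n)^{-1}$.

Every filtered nilmanifold $G/\Gamma$ comes with an adapted \emph{Mal'cev basis} $\X=\{X_1,\dots,X_m\}$ of $\log G$. This means that each $H_j=\exp(\mathrm{span}(X_{j+1},\dots,X_m))$, $0\leq j\leq m$, is a normal subgroup, that each $G_i$ is one of the $H_j$, and that
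\[
(t_1,\dots,t_m)\mapsto\exp(t_1X_1)\cdots\exp(t_mX_m)
\]
is a bijection $\R^m\to G$ carrying $\Z^m$ onto $\Gamma$. Its inverse is denoted by $\psi=(\psi_1,\dots,\psi_m)$. The basis is \emph{$C$-rational} if its structure constants are rationals of height at most $C$. If also $m\leq C$, then $G/\Gamma$ has \emph{complexity} at most $C$.

The basis alone determines a metric on $G/\Gamma$ \cite[Definition 2.2]{GT}, and $\|F\|_{\Lip}$ is the sum of $\sup|F|$ and the Lipschitz constant of $F$. Integrals are taken against the Haar probability measure. A \emph{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$. It has the form $\theta\cdot\psi$ with $\theta\in\Z^m$, and we put $\|\eta\|=\sum_j|\theta_j|$.

As in \cite{GT}, we assume $G_1=G$ in the rest of this section.

\begin{lem}[Polynomial sequences in coordinates, {\cite[Lemma 6.7]{GT}}]\label{l:coord}
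Let $s_j$ be the largest $i$ with $X_j\in\log G_i$. A map $g\colon\Z^k\to G$ belongs to $\poly(\Z^k\to G_\N)$ if and only if, for each $j$, the function $\psi_j\circ g$ is a real polynomial of degree at most $s_j$.
\end{lem}

In particular, if $G_\N$ has degree at most $s$, then $\eta\circ g$ is a polynomial of degree at most $s$ for every horizontal character $\eta$.

\begin{coro}[Polynomial substitutions]\label{c:subst}
Let $G_\N$ have degree at most $s$, let $D\geq1$ be an integer, and put $G'_i=G_{\lceil i/D\rceil}$. Then $G'_\N$ is a filtration of degree at most $Ds$ to which $\X$ is adapted. If $g\in\poly(\Z^d\to G_\N)$ and $\Psi\colon\Z^k\to\Z^d$ is a polynomial map of degree at most $D$, then $g\circ\Psi\in\poly(\Z^k\to G'_\N)$.
\end{coro}

\begin{proof}
The chain $G'_\N$ consists of the same subgroups as $G_\N$, and it is a filtration because $\lceil i/D\rceil+\lceil j/D\rceil\geq\lceil(i+j)/D\rceil$. Passing to $G'_\N$ replaces each $s_j$ by $Ds_j$, so Lemma \ref{l:coord} gives the last claim.
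\end{proof}

\subsection{Equidistribution on cubes}
The next result is the equal sides case of \cite[Theorem 8.6]{GT}, whose corrected proof is in \cite[Section 3]{GTe}.

\begin{thm}[Green--Tao]\label{t:GT}
Let $0<\delta<1/2$ and $k,m,s\geq1$. There is $K\ll_{k,m,s}\delta^{-O_{k,m,s}(1)}$ with the following property. Let $G/\Gamma$ be a filtered nilmanifold of dimension $m$ and degree at most $s$ with a $\frac1\delta$-rational Mal'cev basis, let $h\in\poly(\Z^k\to G_\N)$, and let $L\geq1$. If $(h(n)\Gamma)_{n\in\{1,\dots,L\}^k}$ is not $\delta$-equidistributed, then there is a horizontal character $\eta$ with $0<\|\eta\|\leq K$ such that, writing $\eta\circ h(n)=\sum_i\alpha_i\binom ni$, we have $\|\alpha_i\|_{\R/\Z}\leq KL^{-|i|}$ for all $i\neq0$.
\end{thm}

We use it in the limit $L\to\infty$, as in \cite[Theorem 10.2]{SunA}.

\begin{coro}[Arbitrarily large cubes]\label{c:GT}
Let $G/\Gamma$, $h$ and $K$ be as in Theorem \ref{t:GT}. Suppose that for arbitrarily large $L$ there is $a\in\Z^k$ such that $(h(n)\Gamma)_{n\in a+[L]^k}$ is not $\delta$-equidistributed. Then $\eta\circ h\bmod\Z$ is constant on $\Z^k$ for some horizontal character with $0<\|\eta\|\leq K$.
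\end{coro}

\begin{proof}
Apply Theorem \ref{t:GT} to the corresponding translates of $h$. Only finitely many characters have $\|\eta\|\leq K$, so a single $\eta$ serves for infinitely many $L$. Write $\eta\circ h(n)=\sum_i\alpha_i\binom ni$. Suppose that $\alpha_i\notin\Z$ for some $i\neq0$, and take such an $i$ with $|i|$ maximal. For every $b\in\Z^k$, the coefficient of $\binom ni$ in $\eta\circ h(b+n)$ is $\sum_{j\in\N^k}\alpha_{i+j}\binom bj\equiv\alpha_i\bmod\Z$. Hence $\|\alpha_i\|_{\R/\Z}\leq K/L$ for arbitrarily large $L$, which is absurd.
\end{proof}

\section{Background material for quadratic forms}\label{s:quad}

Let $p$ be odd. Following \cite{SunA}, we call any polynomial $M$ over $\F_p$ of degree at most $2$ a \emph{quadratic form}. Its \emph{rank} is the rank of its homogeneous part of degree $2$, and $V(M)$ is its set of zeros. The rank of the restriction of $M$ to an affine subspace is computed in any affine coordinates on that subspace.

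\begin{lem}[Normal form]\label{l:normal}
Let $M$ be a quadratic form on $\F_p^e$ of rank $\rho\geq3$. There are affine coordinates $(x,y,z)\in\F_p\times\F_p\times\F_p^{e-2}$ in which
\[
M=xy-Q(z),
\]
where $Q$ is a quadratic form of rank $\rho-2$. If $\rho\geq4$, then $Q$ has a zero.
\end{lem}

\begin{proof}
If $ab\neq0$, then $an_1^2+bn_2^2$ takes every value $\lambda\in\F_p$, since the sets $\{an_1^2\}$ and $\{\lambda-bn_2^2\}$ have $(p+1)/2$ elements each and must meet.

Diagonalize the degree $2$ part of $M$ as $a_1n_1^2+\dots+a_\rho n_\rho^2$. By the above, the sum of the first three terms has a zero with $n_3=1$. A non-degenerate homogeneous form with a nontrivial zero splits off a hyperbolic plane \cite[Chapter IV, \S1]{Ser}. So in suitable linear coordinates the degree $2$ part of $M$ is $xy-q(z)$, with $q$ of rank $\rho-2$. Translating $x$ and $y$ removes the terms linear in $x$ and $y$.

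If $\rho\geq4$, then after diagonalizing $q$ and completing squares we have $Q(z_1,z_2,0,\dots,0)=az_1^2+bz_2^2-\lambda$ with $ab\neq0$, and this has a zero.
\end{proof}

\section{The main equidistribution theorem}\label{s:main}

\subsection{Statement of the theorem}

\begin{thm}[Equidistribution along quadrics]\label{t:main}
Let $0<\delta<1/2$, $d,m\geq1$ and $s\in\N$, and let $p\geq24(s+1)/\delta$ be a prime. Let $M$ be a quadratic form on $\F_p^d$ and $V+c$ an affine subspace with $\rank(M|_{V+c})\geq3$, and put $S=V(M)\cap(V+c)$. Suppose that $G/\Gamma$ is a filtered nilmanifold of dimension $m$ and degree at most $s$ with a $\frac1\delta$-rational Mal'cev basis, and that $g\in\poly(\Z^d\to G_\N)$. If $(g(n)\Gamma)_{n\in\iota^{-1}(S)}$ is not $\delta$-equidistributed, then $\eta\circ g\bmod\Z$ is constant on $\iota^{-1}(S)$ for some horizontal character $\eta$ with
\[
0<\|\eta\|\ll_{d,m,s}\delta^{-O_{d,m,s}(1)}.
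\]
\end{thm}

Theorem \ref{t:sphere} is the case $M(n)=n\cdot n-r$, $V+c=\F_p^d$, with $\delta/C$ in place of $\delta$. In \cite[Theorem 5.1]{SunA} it is assumed that $g$ is rational, that $\rank(M|_{V+c})\geq s+13$ and that $p\gg_{d,m}\delta^{-O_{d,m}(1)}$. In that range $s<d$, so our constants depend only on $d$ and $m$, and we recover that theorem with its polynomial bounds.

\begin{rem}
If $V+c=\F_p^d$ and $g$ depends only on variables that do not occur in $M$, then Theorem \ref{t:main} is a limiting form of Theorem \ref{t:GT}. Any proof must therefore quote or reprove a result of that kind.
\end{rem}

\subsection{Outline of the proof}
On the quadric $xy=Q(z)$, the points with $x\neq0$ are given by $y=Q(z)/x$. If $Q(0)=0$, the substitution $x=t$, $z=tu$ cancels the denominator. This gives a cubic map $\Phi$ which is a bijection away from $x=0$, and so nearly preserves averages (Lemma \ref{l:param}). Consequently, if $g$ is not equidistributed along the quadric, then $g(\tilde\Phi(t,u)+pw)$ is not equidistributed on large cubes. Theorem \ref{t:GT} then provides a character $\eta$ such that $\eta\circ g\bmod\Z$ is constant on the image of this substitution (Proposition \ref{p:lift}). A finite difference along a line or a parabola takes care of the points with $x=0$ (Lemma \ref{l:extend}).

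\section{Proof of the main equidistribution theorem}\label{s:proof}

\subsection{Preliminary reductions}\label{s:red}
The conventions of \cite{SunA} allow $G_1\neq G$. In that case $G_1\subseteq H_1$. The map $\psi_1\colon G\to G/H_1\cong\R$ is a horizontal character with $\|\psi_1\|=1$, and $\psi_1\circ g$ is constant because $g(n)g(0)^{-1}\in G_1$. We may therefore assume $G_1=G$.

Let $e=\dim V$, and choose coordinates $(x,y,z)$ on $V+c$ as in Lemma \ref{l:normal}. Then
\[
S=\{(x,y,z)\colon xy=Q(z)\},\qquad\text{and we put}\qquad S^*=\{(x,y,z)\in S\colon x\neq0\}.
\]
A polynomial map written in these coordinates is also a polynomial map into $\F_p^d$ of the same degree, and we always lift it as such. A point of $S^*$ is determined by the pair $(x,z)$, which is arbitrary subject to $x\neq0$. Hence $|S^*|=(p-1)p^{e-2}$.

Let $q\neq0$ be the degree $2$ part of $Q$, and fix $v\in\F_p^{e-2}$ with $q(v)\neq0$. For each $z$, the polynomial $t\mapsto Q(z+tv)$ has degree exactly $2$.

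\subsection{Lifting a parametrization}
This step does not use the shape of $S$.

\begin{prop}[From cubes to parametrized sets]\label{p:lift}
Let $\Phi\colon\F_p^k\to\F_p^d$ be a polynomial map of degree at most $D$, where $D\geq1$, such that
\begin{equation}\label{e:close}
\bigl|\E_{\xi\in S}\varphi(\xi)-\E_{t\in\F_p^k}\varphi(\Phi(t))\bigr|\leq\frac\delta4\sup|\varphi|\quad\text{for all }\varphi\colon\F_p^d\to\C.
\end{equation}
If $(g(n)\Gamma)_{n\in\iota^{-1}(S)}$ is not $\delta$-equidistributed, then $\eta\circ g\bmod\Z$ is constant on $\iota^{-1}(\Phi(\F_p^k))$ for some horizontal character with $0<\|\eta\|\ll\delta^{-O(1)}$. The implied constants depend only on $D,d,k,m,s$.
\end{prop}

\begin{proof}
Let $\tilde\Phi$ be a lift of $\Phi$, and define $\Psi\colon\Z^k\times\Z^d\to\Z^d$ by
\[
\Psi(t,w)=\tilde\Phi(t)+pw.
\]
The image of $\Psi$ is exactly $\iota^{-1}(\Phi(\F_p^k))$. By Corollary \ref{c:subst}, $g\circ\Psi$ is a polynomial sequence of degree at most $Ds$ on the same nilmanifold with the same Mal'cev basis. By Corollary \ref{c:GT}, it suffices to find arbitrarily large cubes on which $g\circ\Psi$ is not $\delta/2$-equidistributed.

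Take $F$ with $\|F\|_{\Lip}=1$ witnessing the failure of $\delta$-equidistribution, and put
\[
f(n)=F(g(n)\Gamma)-\int_{G/\Gamma}F,\qquad f_N(\xi)=\E_{a\in[N]^d}f(\tau(\xi)+pa)\quad(\xi\in\F_p^d).
\]
Both functions are bounded by $2$. The average of $f$ over $\iota^{-1}(S)\cap[pN]^d$ is $\E_{\xi\in S}f_N(\xi)$, and rounding the side of a large cube to a multiple of $p$ changes such an average by $o(1)$. Hence $\limsup_N|\E_{\xi\in S}f_N(\xi)|>\delta$, and \eqref{e:close} gives
\begin{equation}\label{e:large}
\limsup_{N\to\infty}\bigl|\E_{t\in\F_p^k}f_N(\Phi(t))\bigr|>\delta/2.
\end{equation}

Fix any positive multiple $L$ of $p$. For $(t,w)\in[L]^{k+d}$ we have $\Psi(t,w)=\tau(\Phi(\iota(t)))+pb$, where $b\in\Z^d$ does not depend on $N$. Translating $[N]^d$ by $b$ changes a bounded average by $o(1)$ as $N\to\infty$, so
\[
\E_{a\in[N]^d}f(\Psi(t,w+a))=f_N(\Phi(\iota(t)))+o(1).
\]
Average this over the finitely many pairs $(t,w)$. Since $p\mid L$, the point $\iota(t)$ is uniformly distributed in $\F_p^k$. By \eqref{e:large}, there is an $N$ with
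\[
\bigl|\E_{a\in[N]^d}\,\E_{(t,w)\in[L]^{k+d}}f(\Psi(t,w+a))\bigr|>\delta/2.
\]
So for some $a$, the sequence $g\circ\Psi$ is not $\delta/2$-equidistributed on $(0,a)+[L]^{k+d}$.
\end{proof}

Note that no bound on the coefficients of $\tilde\Phi$ is needed, because Theorem \ref{t:GT} is uniform in the sequence.

\subsection{Parametrizing the quadric}
Removing a proportion $\varepsilon<1$ of a finite set changes the average of a function $\varphi$ by at most $2\varepsilon\sup|\varphi|$. We use this here and in Section \ref{s:three}.

\begin{lem}[A cubic parametrization]\label{l:param}
If $Q$ has a zero, then there is a polynomial map $\Phi\colon\F_p^{e-1}\to S$ of degree at most $3$ which satisfies \eqref{e:close} and whose image contains $S^*$.
\end{lem}

\begin{proof}
After translating $z$, we may assume that $Q=q+\ell$ with $\ell$ linear and homogeneous. For $t\in\F_p$ and $u\in\F_p^{e-2}$ put
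\[
\Phi(t,u)=\bigl(t,\ tq(u)+\ell(u),\ tu\bigr).
\]
This point lies on $S$, since $t(tq(u)+\ell(u))=Q(tu)$. Looking at the coordinates $(x,z)$, we see that $\Phi$ maps $\{t\neq0\}$ bijectively onto $S^*$.

The set $\{t=0\}$ is a proportion $1/p$ of the domain. Since $Q$ has at most two zeros on each line in the direction $v$, we have $|S\setminus S^*|=p|V(Q)|\leq2p^{e-2}$, which is a proportion at most $2/p$ of $S$. Comparing both averages in \eqref{e:close} with the average over $S^*$, we find that they differ by at most $(6/p)\sup|\varphi|$. Finally, $6/p\leq\delta/4$.
\end{proof}

\subsection{The points with \texorpdfstring{$x=0$}{x=0}}

\begin{lem}[Extension]\label{l:extend}
Let $P\colon\Z^d\to\R$ be a polynomial of degree at most $s$. If $P$ takes integer values on $\iota^{-1}(S^*)$, then it takes integer values on $\iota^{-1}(S)$.
\end{lem}

\begin{proof}
Let $n\in\Z^d$ be such that $\iota(n)=(0,y_0,z_0)\in S$, so that $Q(z_0)=0$. Define $\gamma\colon\F_p\to S$ by
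\[
\gamma(t)=
\begin{cases}
(t,\ 0,\ z_0)&\text{if }y_0=0,\\
\bigl(Q(z_0+tv)/y_0,\ y_0,\ z_0+tv\bigr)&\text{if }y_0\neq0.
\end{cases}
\]
Then $\gamma$ has degree at most $2$ and $\gamma(0)=\iota(n)$. Its $x$-coordinate is a nonzero polynomial that vanishes at $0$ and at no more than one other point. Since $p>4s+2$, the numbers $\pm1,\dots,\pm(2s+1)$ are distinct and nonzero modulo $p$. After replacing $t$ by $-t$ if necessary, we may assume that $\gamma(1),\dots,\gamma(2s+1)\in S^*$.

Choose a lift $\tilde\gamma$ with $\tilde\gamma(0)=n$. The polynomial $P\circ\tilde\gamma$ has degree at most $2s$, so its difference of order $2s+1$ vanishes. Therefore
\[
P(n)=\sum_{j=1}^{2s+1}(-1)^{j+1}\binom{2s+1}{j}P(\tilde\gamma(j))\in\Z.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Suppose that $Q$ has a zero. By Lemma \ref{l:param} and Proposition \ref{p:lift}, there are $\alpha\in\R$ and a horizontal character $\eta$ with $0<\|\eta\|\ll_{d,m,s}\delta^{-O_{d,m,s}(1)}$ such that $P=\eta\circ g-\alpha$ takes integer values on $\iota^{-1}(S^*)$. By Lemma \ref{l:coord}, $P$ is a polynomial of degree at most $s$. By Lemma \ref{l:extend}, it takes integer values on all of $\iota^{-1}(S)$.

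In view of Lemma \ref{l:normal}, this proves Theorem \ref{t:main} whenever $\rank(M|_{V+c})\geq4$. In particular, it proves \cite[Theorems 1.1 and 5.1]{SunA}.\qed

\section{The optimal dimension}\label{s:three}

\subsection{Quadrics of rank three}
We keep the setting of Section \ref{s:red}. In the remaining case of Theorem \ref{t:main}, $Q$ has rank $1$ and no zeros, so $S=S^*$. This case follows from Proposition \ref{p:lift} and the next lemma.

\begin{lem}[A parametrization of degree six]
If $Q$ has rank $1$ and no zeros, then there is a surjective polynomial map $\Phi\colon\F_p^e\to S$ of degree at most $6$ which satisfies \eqref{e:close}.
\end{lem}

\begin{proof}
In suitable affine coordinates, $Q=a_1(z_1^2-\kappa)+\ell(z_2,\dots,z_{e-2})$ with $a_1\neq0$ and $\ell$ linear and homogeneous. As $Q$ has no zeros, $\ell=0$ and $\kappa$ is not a square. After rescaling $y$, the equation of $S$ is $xy=z_1^2-\kappa$.

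For $(t_1,t_2)\in\F_p^2$, put $b=1+t_1t_2$ and
\[
\lambda=t_1^2-\kappa b^2,\qquad\mu=1-\kappa t_2^2,\qquad\nu=t_1-\kappa bt_2.
\]
Brahmagupta's identity gives $\lambda\mu=\nu^2-\kappa(t_1t_2-b)^2=\nu^2-\kappa$. Hence
\[
\Phi(t_1,t_2,u)=\bigl(\lambda,\ \mu+2\nu u_1+\lambda u_1^2,\ \nu+\lambda u_1,\ u_2,\dots,u_{e-2}\bigr),\qquad u\in\F_p^{e-2},
\]
is a map into $S$ of degree at most $6$.

Fix $(x,y,z)\in S$, so that $x\neq0$. The equation $t_1^2-\kappa b^2=x$ is a norm equation for $\F_{p^2}/\F_p$. It has $p+1$ solutions $(t_1,b)$, of which at least $p-1$ have $t_1\neq0$. Each of the latter determines a $t_2$ with $b=1+t_1t_2$, and then a $u$ with $\Phi(t_1,t_2,u)=(x,y,z)$.

Thus every point of $S$ has at least $p-1$ preimages. Select exactly $p-1$ for each point. The selected set has $(p-1)^2p^{e-2}\geq(1-2/p)p^e$ elements, and the average of $\varphi\circ\Phi$ over it is $\E_{\xi\in S}\varphi(\xi)$. So the left side of \eqref{e:close} is at most $(4/p)\sup|\varphi|$.
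\end{proof}

The proof of Theorem \ref{t:main} is now complete.

\subsection{Dimensions one and two}

\begin{prop}[Sharpness]\label{p:sharp}
Let $d\in\{1,2\}$ and $G/\Gamma=\R/\Z$. For infinitely many primes $p$, there are $r\in\Z$ and a linear map $g\colon\Z^d\to\frac1p\Z$ with the following properties, where $\Omega=\{n\in\Z^d\colon n\cdot n\equiv r\bmod p\}$. The sequence $(g(n)\Gamma)_{n\in\Omega}$ is not $\frac1{20}$-equidistributed, and $\eta\circ g\bmod\Z$ is not constant on $\Omega$ for any $\eta$ with $0<\|\eta\|<p$.
\end{prop}

\begin{proof}
The function $F(\theta)=\exp(2\pi i\theta)$ has integral $0$ and $\|F\|_{\Lip}<8$. So for the first property it suffices that the average of $F\circ g$ over $\Omega\cap[p]^d$ exceed $2/5$.

For $d=1$, take $p\geq7$, $r=1$ and $g(n)=n/p$. The average is $\cos(2\pi/p)>2/5$.

For $d=2$, take $p\equiv1\bmod4$, $r=0$ and $g(n)=(n_1+jn_2)/p$, where $j^2\equiv-1\bmod p$. The sphere is the union of the two lines $n_1\equiv\pm jn_2$. Modulo $\Z$, the map $g$ vanishes on one line and takes each value in $\frac1p\Z/\Z$ once on the other. The average is therefore $(p-1)/(2p-1)>2/5$.

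In both cases $g$ takes two distinct values in $\frac1p\Z/\Z$ on $\Omega$. So for $k\in\Z$, the map $kg\bmod\Z$ is constant on $\Omega$ only if $p\mid k$.
\end{proof}

\section{Open questions}\label{s:open}

The example for $d=2$ is a pair of lines. A circle of nonzero radius admits no nonconstant polynomial parametrization, so our method says nothing about it.

\begin{ques}
Does Theorem \ref{t:sphere} hold for $d=2$ when $p\nmid r$?
\end{ques}

Sun also proves a dichotomy for partially periodic sequences on certain sets cut out by several quadratic equations, the nice and consistent $M$-sets \cite[Theorem 10.6]{SunA}. We have not treated these sets, although Proposition \ref{p:lift} applies to any set with a suitable parametrization.

\begin{ques}
Which $M$-sets are images of polynomial maps of bounded degree satisfying \eqref{e:close}?
\end{ques}

\end{document}
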